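\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Local systems and sub-bundles of the cotangent bundle]
{Local Systems on Nilpotent Orbits and Sub-bundles of the
Cotangent Bundle: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

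Let $G=GL(n,\C)$, let $B$ be the subgroup of upper triangular matrices,
and let $\n$ be the nilradical of the Lie algebra of $B$. We identify
the weight lattice of the diagonal torus with $\Z^n$, with its standard
basis $e_1,\dots,e_n$ and standard inner product. The dominant weights
are then the weakly decreasing sequences. A dominant weight $\lambda$
determines a $B$-stable subspace
\[
\n_\lambda=\bigoplus_{\lambda_x-\lambda_y\ge2}\g_{e_x-e_y}\subset\n,
\]
and hence a sub-bundle $G\times_B\n_\lambda$ of the cotangent bundle of
$G/B$.

The Lusztig--Vogan bijection $\gamma$ attaches a dominant weight to each
pair consisting of a nilpotent orbit and an irreducible representation of
its isotropy group. We use the version constructed for $GL(n)$ by Achar
\cite{achar}. Achar and Sommers \cite{as} computed the weights
$\omega_0,\dots,\omega_{c-1}$ that $\gamma$ attaches to the irreducible
local systems on a fixed orbit. Their main theorem says that the groups
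$H^i(G/B,S^j\n_{\omega_p}^*)$ do not depend on $p$. For $p=0$ these groups
were known from work of McGovern \cite{mcgovern}, Hinich \cite{hinich},
and Panyushev \cite{panyushev}.

The proof in \cite{as} adds or removes one root at a time, by an
operation called the basic move. Most of the work lies in finding a
sequence of moves leading from $\n_{\omega_p}$ to a subspace independent
of $p$; this takes two lemmas and a three-stage manipulation of intervals.
Fenn and Sommers \cite{fs} later showed, by a reduction through
staircases of roots, that any two $B$-stable subspaces of $\n$ with the
same associated nilpotent orbit are connected by basic moves. This gives
a second proof, once the orbit associated to $\n_{\omega_p}$ has been
identified. The vanishing of the higher cohomology is also contained in a
theorem of Kato \cite{kato}, proved by compactifying the sub-bundles with
the help of affine Demazure functors. The results of \cite{fs} and
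\cite{kato} apply to all $B$-stable subspaces of $\n$; we neither use nor
reprove them.

In this paper, we prove the theorem of Achar and Sommers with no sequence
of moves and no induction. We compare each of $\n_{\omega_0}$ and
$\n_{\omega_p}$ directly with their intersection. Both comparisons are
instances of one lemma, proved by the pigeonhole principle, which shows
that every unwanted weight in a Koszul complex is singular.

Combining a Koszul complex with Bott's theorem is a standard method that
goes back to Kempf (see \cite{weyman}). It has been applied to subspaces
of $\n$ by Broer \cite{broer} and Sommers \cite{sommers}, and the basic
move is its one-root case. Our contribution is Lemma~\ref{lem:count} and
its use here. The count in that lemma is a relative of the one behind
Kapranov's orthogonality relations on a Grassmannian \cite{kapranov}.
Passing between two gradings through an intermediate one is reminiscent
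of the adjacent good gradings of Brundan and Goodwin \cite{bg}.

The paper is arranged as follows. In section 2, we obtain the
coordinates of $\omega_p$ from Achar's formula for $\gamma$. In section 3,
we state and prove the theorem. Besides Achar's formula, we quote only
Bott's theorem and, as in \cite{as}, the known answer for $p=0$.

\section{The weights attached to local systems in $GL(n)$}

Let $\dd=[k_1^{t_1},\dots,k_s^{t_s}]$ be a partition of $n$, with
$k_1>\dots>k_s$, and let $\orb_\dd$ be the nilpotent orbit of Jordan type
$\dd$. Put $c=\gcd(k_1,\dots,k_s)$. The multiplicity $\mu_j$ of $j$ in the
dual partition $\dd^t$ is the difference between the $j$th and $(j+1)$st
parts of $\dd$, so it is divisible by $c$. Let $L=\prod_jGL(j)^{\mu_j}$ be
the block diagonal Levi subgroup with its factors in decreasing order of
size, and let $2\rho_L$ be the sum of its positive roots.

We follow the conventions of \cite[\S2]{as}. One chooses $e\in\orb_\dd$
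whose centralizer $G^e$ lies in the parabolic subgroup $LB$ and has
reductive part $\prod_iGL(t_i)\subset L$, with $GL(t_i)$ embedded
diagonally in the first $k_i$ factors of $L$. The irreducible local
systems on $\orb_\dd$ are represented by the characters
\[
{\det}^{p/c}\colon(A_1,\dots,A_s)\longmapsto\prod_i(\det A_i)^{pk_i/c},
\qquad 0\le p\le c-1,
\]
and $\omega_p$ denotes $\gamma(\orb_\dd,\det^{p/c})$. All we need to know
about $\gamma$ is the following formula.

\begin{prop}[{\cite[Claim 2.3.1]{achar}}]\label{prop:achar}
Let $\tau$ be an irreducible representation of $G^e$. Among the
irreducible $L$-modules which, when inflated to $LB$ and restricted to
$G^e$, have $\tau$ as a summand, choose one whose highest weight $\lambda$
minimizes $\|\lambda+2\rho_L\|$. Then $\gamma(\orb_\dd,\tau)$ is the
dominant rearrangement of $\lambda+2\rho_L$.
\end{prop}

For $a\in\Z$, put $m_a=\frac1c\sum_{k\ge0}\mu_{|a|+2k+1}$. It is clear
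from this definition that
\begin{equation}\label{eq:mono}
m_a\ge m_b\qquad\text{whenever $a\equiv b \pmod 2$ and $|a|\le|b|$.}
\end{equation}
By \emph{block $a$} of a dominant weight $\lambda$ we mean the interval of
positions $\{x\mid\lambda_x=a\}$, which may be empty. The next
description is due to Achar and Sommers. We include a short form of their
argument to keep the paper self-contained.

\begin{prop}\label{prop:omega}
Block $a$ of $\omega_0$ has $cm_a$ positions. Moreover,
$\omega_p=\omega_0+\eps$, where $\eps$ equals $1$ on the first $pm_a$
positions of each block $a$ of $\omega_0$, and $0$ elsewhere.
\end{prop}

\begin{exam}\label{ex}
For $\dd=[4,2]$ we have $c=2$ and $\dd^t=[2,2,1,1]$, so
$m_1=m_0=m_{-1}=1$ and
\[
\omega_0=(1,1,0,0,-1,-1),\qquad \omega_1=(2,1,1,0,0,-1).
\]
\end{exam}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
Suppose that the $L$-module of highest weight $\lambda$ contains
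$\det^{p/c}$. The action of the scalar matrices gives
$\sum_x\lambda_x=pn/c$. Since $\lambda_x^2\ge\lambda_x$ and
$\langle\lambda,2\rho_L\rangle\ge0$, we get
\[
\|\lambda+2\rho_L\|^2\ge pn/c+\|2\rho_L\|^2 .
\]
For each $j$, select $p\mu_j/c$ of the factors $GL(j)$ of $L$, and let
$\chi$ be the product of the determinants of all the selected factors.
Equality holds above for $\lambda=\chi$. The first $k_i$ factors of $L$
are those of size at least $t_1+\dots+t_i$, so exactly $pk_i/c$ of them
are selected, and $\chi$ restricts to $\det^{p/c}$. By
Proposition~\ref{prop:achar}, $\omega_p$ is the dominant rearrangement of
$\chi+2\rho_L$. A factor $GL(j)$ contributes the entries
$j-1,j-3,\dots,1-j$ to $2\rho_L$. Hence $a$ occurs $cm_a$ times in
$2\rho_L$, and adding $\chi$ raises $pm_a$ of these entries by $1$. The
weight $\omega_0+\eps$ has the same entries and is dominant.
\end{proof}

In particular, $\omega_0$ is the Dynkin weight of $\orb_{\dd^t}$, that is,
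the dominant semisimple element of an $\mathfrak{sl}_2$-triple for that
orbit.

\section{Comparing the cohomology of the sub-bundles}

For a $B$-module $V$, we write $H^i(G/B,V)$ for the cohomology of the
vector bundle $G\times_BV$. For a nilpotent orbit $\orb$, we write
$\C^j[\orb]$ for the regular functions on $\orb$ that are homogeneous of
degree $j$ under scaling (degree $2j$ in the convention of \cite{as}). If
$h$ is the Dynkin weight of $\orb$, then by
\cite{mcgovern,hinich,panyushev},
\begin{equation}\label{eq:hmp}
H^0(G/B,S^j\n_h^*)\simeq\C^j[\orb],\qquad
H^i(G/B,S^j\n_h^*)=0\quad\text{for $i>0$.}
\end{equation}

\begin{defn}[\cite{as}]
We call $B$-modules $U$ and $V$ \emph{$G/B$-equivalent} when there are
isomorphisms of $G$-modules $H^i(G/B,S^jU^*)\simeq H^i(G/B,S^jV^*)$ for
all $i,j\ge0$.
\end{defn}

\begin{thm}[Achar--Sommers]\label{thm:main}
For every partition $\dd$, the subspaces
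$\n_{\omega_0},\dots,\n_{\omega_{c-1}}$ are $G/B$-equivalent.
Consequently, for all $p$ and all $j\ge0$,
\[
H^i(G/B,S^j\n_{\omega_p}^*)\simeq H^i(G/B,S^j\n_{\omega_0}^*)\simeq
\begin{cases}
\C^j[\orb_{\dd^t}]&\text{if $i=0$,}\\
0&\text{if $i>0$.}
\end{cases}
\]
\end{thm}

We first give a criterion for $G/B$-equivalence, and then the lemma that
will verify it. Put $\rho=(n,n-1,\dots,1)$. For a dominant weight
$\lambda$, let $P_\lambda\supset B$ be the parabolic subgroup whose roots
are the $e_x-e_y$ with $\lambda_x\ge\lambda_y$; it stabilizes
$\n_\lambda$. Call a weight \emph{$\lambda$-singular} if it has equal
entries at two distinct positions in the same block of $\lambda$. Bott's
theorem \cite{bott,demazure}, for the Levi factor of $P_\lambda$, says that
\begin{equation}\label{eq:bott}
H^*(P_\lambda/B,\C_{-\sigma})=0
\qquad\text{if $\rho+\sigma$ is $\lambda$-singular.}
\end{equation}
(The sign reflects the fact that the roots of $B$ are positive.) For a set
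$E$ of roots, let $\sigma_E$ denote the sum of its elements.

\begin{prop}\label{prop:koszul}
Let $U\subset\n_\lambda$ be a $B$-stable subspace. Suppose that
$\rho+\sigma_E$ is $\lambda$-singular for every nonempty set $E$ of roots
of $\n_\lambda/U$. Then $U$ and $\n_\lambda$ are $G/B$-equivalent.
\end{prop}

\begin{proof}
Put $K=(\n_\lambda/U)^*$. The Koszul complex
\[
\cdots\to\ext^2K\otimes S^{j-2}\n_\lambda^*\to
K\otimes S^{j-1}\n_\lambda^*\to S^j\n_\lambda^*\to S^jU^*\to0
\]
is a finite exact sequence of $B$-modules. It therefore suffices to show
that $\ext^kK\otimes S^{j-k}\n_\lambda^*$ has no cohomology on $G/B$ for
$1\le k\le j$. This module has a filtration with quotients
$\C_{-\sigma_E}\otimes S^{j-k}\n_\lambda^*$, where $E$ runs over the sets
of $k$ roots of $\n_\lambda/U$. On each fiber of $G/B\to G/P_\lambda$, the
second factor gives a trivial bundle because it is a $P_\lambda$-module,
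and the first has no cohomology by \eqref{eq:bott}. So each quotient has
no cohomology on $G/B$, by the Leray spectral sequence.
\end{proof}

\begin{lem}\label{lem:count}
Let $\lambda$ be a dominant weight. Divide each block $a$ of $\lambda$
into a \emph{head}, consisting of its first $r_a$ positions, and a
\emph{tail}, consisting of the remaining $q_a$ positions. Assume that the
pairs $(r_a,q_a)$ and $(r_b,q_b)$ are comparable in the componentwise
order whenever $a\equiv b\pmod2$. Let
\[
\Phi=\{\,e_x-e_y\mid
\text{$x$ is in a tail, $y$ is in a head, and $\lambda_x=\lambda_y+2$}\,\}.
\]
Then $\rho+\sigma_E$ is $\lambda$-singular for every nonempty
$E\subset\Phi$.
\end{lem}

\begin{proof}
Regard $E$ as a graph on the positions, with $e_x-e_y$ as an edge joining
$x$ and $y$. An edge joins blocks of the same parity, and does not affect
the entries of $\sigma_E$ in blocks of the other parity. We may therefore
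assume that all blocks met by $E$ have the same parity.

Label the positions of each block $a$, from left to right, by
\[
\underbrace{r_a,\ \dots,\ 2,\ 1}_{\text{head}},\quad
\underbrace{0,\ -1,\ \dots,\ 1-q_a}_{\text{tail}}.
\]
The vector $\ell$ of labels differs from $\rho$ by a constant on each
block. So it is enough to show that $\nu=\ell+\sigma_E$ repeats a value in
some block. We have
\[
\nu_x=\ell_x-\deg x\ \text{ on heads},\qquad
\nu_x=\ell_x+\deg x\ \text{ on tails}.
\]

Let $R\ge1$ be the largest label of an endpoint of an edge, and let
$1-Q\le0$ be the smallest. Put $I=\{1-Q,\dots,R\}$; from now on we
consider only positions with labels in $I$. The neighbors of a position
all lie in one head or in one tail, so they have distinct labels. Thus
head positions have degree at most $Q$, and tail positions have degree at
most $R$. It follows that $\nu$ takes its values in $I$.

Let $a$ be the least integer such that block $a$ contains an endpoint
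labeled $R$. Then $\nu$ omits the value $R$ on block $a$. Indeed, on the
head this value would require a position of label $R$ and degree $0$,
whereas the position labeled $R$ is an endpoint. On the tail it would
require a position of degree $R$, which would be joined to a position
labeled $R$ in block $a-2$, contrary to the choice of $a$.

Similarly, let $b$ be the greatest integer such that block $b$ contains an
endpoint labeled $1-Q$. Then $\nu$ omits the value $1-Q$ on block $b$: the
tail position labeled $1-Q$ has positive degree, and a head position of
degree $Q$ would be joined to a position labeled $1-Q$ in block $b+2$.

Now $r_a\ge R$ and $q_b\ge Q$, so the larger of the pairs $(r_a,q_a)$ and
$(r_b,q_b)$ is at least $(R,Q)$. In the corresponding block every label in
$I$ occurs. On these $R+Q$ positions $\nu$ takes at most $R+Q-1$ values,
so it repeats one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
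Write $h=\omega_0$ and $\omega=\omega_p=h+\eps$, as in
Proposition~\ref{prop:omega}. Block $a$ of $h$ consists of $u_a=pm_a$
positions with $\eps=1$, followed by $v_a=(c-p)m_a$ positions with
$\eps=0$. Hence block $a$ of $\omega$ consists of $v_a$ positions with
$\eps=0$, followed by $u_{a-1}$ positions with $\eps=1$. Take these to be
the heads and tails of $h$ and of $\omega$. Along each of the sequences
\[
a=0,2,-2,4,-4,\dots\qquad\text{and}\qquad a=1,-1,3,-3,\dots,
\]
both $|a|$ and $|a-1|$ weakly increase. By \eqref{eq:mono}, the pairs
$(u_a,v_a)$ and the pairs $(v_a,u_{a-1})$ weakly decrease along each
sequence. So the hypothesis of Lemma~\ref{lem:count} holds for both $h$
and $\omega$.

Let $\m=\n_h\cap\n_\omega$. Since $\eps$ takes only the values $0$ and
$1$, the root $e_x-e_y$ occurs
\begin{alignat*}{2}
&\text{in }\n_h/\m&&\iff h_x-h_y=2,\quad \eps_x=0,\quad \eps_y=1;\\
&\text{in }\n_\omega/\m&&\iff
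\omega_x-\omega_y=2,\quad \eps_x=1,\quad \eps_y=0.
\end{alignat*}
These are exactly the sets $\Phi$ of Lemma~\ref{lem:count} for $\lambda=h$
and for $\lambda=\omega$. By Proposition~\ref{prop:koszul}, both $\n_h$
and $\n_\omega$ are $G/B$-equivalent to $\m$, and hence to each other. The
last isomorphism in the theorem is \eqref{eq:hmp} for the orbit
$\orb_{\dd^t}$.
\end{proof}

\begin{exam}
In Example~\ref{ex}, the roots of $\m$ are $e_1-e_5$, $e_1-e_6$, and
$e_2-e_6$. The only root of $\n_{\omega_0}/\m$ is $e_2-e_5$, and
$\rho+e_2-e_5=(6,6,4,3,1,1)$ is $\omega_0$-singular. The roots of
$\n_{\omega_1}/\m$ are $e_1-e_4$ and $e_3-e_6$. Adding one or both of them
to $\rho$ gives $(7,5,4,2,2,1)$, $(6,5,5,3,2,0)$, and $(7,5,5,2,2,0)$, all
of which are $\omega_1$-singular.
\end{exam}

\begin{rmk}
The comparison of $\n_h$ with $\n_\omega$ used nothing about $(u_a)$ and
$(v_a)$ except that each satisfies \eqref{eq:mono}. So it also applies
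when $\omega$ is obtained by raising every odd entry of $h$ by $1$. In
that case $\n_\omega$ is the nilradical of the Lie algebra of $P_\omega$,
whose Levi blocks have the parts of $\dd$ as their sizes. Thus, in place
of \eqref{eq:hmp}, it would be enough to quote the classical case of the
cotangent bundle of a partial flag variety \cite[Chapter 8]{jantzen}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{achar}
P.~N. Achar, \emph{Equivariant coherent sheaves on the nilpotent cone for
complex reductive Lie groups}, Ph.D. thesis, Massachusetts Institute of
Technology, 2001.

\bibitem{as}
P.~N. Achar and E.~N. Sommers, \emph{Local systems on nilpotent orbits and
weighted Dynkin diagrams}, Represent. Theory \textbf{6} (2002), 190--201;
arXiv:math/0201248.

\bibitem{bott}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66}
(1957), 203--248.

\bibitem{broer}
B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety},
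Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{bg}
J.~Brundan and S.~M. Goodwin, \emph{Good grading polytopes}, Proc. London
Math. Soc. (3) \textbf{94} (2007), 155--180.

\bibitem{demazure}
M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math.
\textbf{33} (1976), 271--272.

\bibitem{fs}
M.~Fenn and E.~Sommers, \emph{A transitivity result for ad-nilpotent
ideals in type $A$}, arXiv:2101.04091.

\bibitem{hinich}
V.~Hinich, \emph{On the singularities of nilpotent orbits}, Israel J.
Math. \textbf{73} (1991), 297--308.

\bibitem{jantzen}
J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie
theory, Progr. Math., vol. 228, Birkh\"auser, Boston, 2004, pp.~1--211.

\bibitem{kapranov}
M.~M. Kapranov, \emph{On the derived category of coherent sheaves on
Grassmann manifolds}, Math. USSR-Izv. \textbf{24} (1985), 183--192.

\bibitem{kato}
S.~Kato, \emph{A geometric realization of Catalan functions},
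arXiv:2301.00862.

\bibitem{mcgovern}
W.~M. McGovern, \emph{Rings of regular functions on nilpotent orbits and
their covers}, Invent. Math. \textbf{97} (1989), 209--217.

\bibitem{panyushev}
D.~I. Panyushev, \emph{Rationality of singularities and the Gorenstein
property for nilpotent orbits}, Funct. Anal. Appl. \textbf{25} (1991),
225--226.

\bibitem{sommers}
E.~N. Sommers, \emph{Cohomology of line bundles on the cotangent bundle of
a Grassmannian}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3291--3296.

\bibitem{weyman}
J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge
Tracts in Mathematics, vol. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
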